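\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\compl}{{\mathbb C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\result}[2]{\vspace{0.25cm}\noindent{\bf #1} \emph{#2}\vspace{0.25cm}}

\begin{document}
\title{Finite Connections in the Extended Bloch Representation.\\
Ten Bits for Entangled Qutrits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the extended Bloch representation, the correlations of the singlet state are produced by a rod joining two Bloch spheres. We ask which entangled states can be described exactly, for all local measurements, by a classical connection with finitely many positions. We show that $1014$ positions, hence ten bits, suffice for every state of two qutrits and for the transmission of a qutrit. The best previous bound was $357$ bits. The proof rests on an identity expressing the Born rule as an average over a small neighborhood of the measured state. We also prove that the transmission of an $N$-level entity, $N\geq 3$, requires more than $N^{N-1}$ positions, and a maximally entangled pair more than $(N-1)^{N-1}$. This raises the lower bound for qutrit transmission from five to ten, and shows that two bits of one-way communication cannot replace a pair of maximally entangled qutrits. Finally, we show that a bipartite vector-state admits a bounded connection if and only if its Schmidt rank is at most three, and that the least average number of bits needed in dimension $N$ is $N\log_2N+O(N)$.
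\end{abstract}
\medskip
{\bf Keywords}: Extended Bloch representation, Entanglement, Correlations, Classical simulation, Qutrits, State exclusion.

\section{Introduction}
\label{Introduction}

In 1964, John Bell proved that the correlations of two spins in a singlet state cannot be explained by a common preparation alone~\cite{Bell}. A classical model of these correlations therefore needs something that connects the two measurements. In 1991, Aerts built such a model from two spheres and a rigid rod~\cite{Aerts1991}. It was later extended to all vector-states of two qubits, with a geometric constraint in place of the rod~\cite{ADD}.

Aerts and Sassoli de Bianchi then placed the rod in a general framework, the \emph{extended Bloch representation}, which describes measurements in any finite dimension~\cite{AS2014,AS2015}. They showed that the rod reproduces all spin product measurements on the singlet, and the measurements in the Schmidt bases of the other entangled vector-states of two qubits. They did not expect interconnected macroscopic objects to reproduce general states and measurements~\cite{AS2015}.

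The scope of such mechanisms can be made precise by counting the positions that the connection must be able to take, which is the number of classical messages it carries~\cite{Maudlin,BCT,Steiner}. The rod has a continuum of positions. Yet, if the two sides share a random variable, two positions suffice for projective measurements on the singlet~\cite{TB}, three for projective measurements on any two qubits~\cite{RQ}, and four for general measurements~\cite{RTQ}.

Higher dimensions were understood only recently. De Gois, Santos and Vieira~\cite{GSV} proved that no finite number of positions can reproduce the transmission of an $N$-level entity, or a maximally entangled pair of them, when $N\geq4$. For $N=3$ they found a finite model, which uses $357$ bits, whereas the known lower bound for transmission is five positions~\cite{HB,SK}. Castellano, Sekatski and Brunner~\cite{CSB} then showed that $(3+o(1))N\log_2N$ bits suffice \emph{on average}. The unconditional lower bounds known to us are linear in $N$~\cite{BCT,Montina}, although a growth as $N\log N$ had been suggested on the basis of a conjecture~\cite{MW}.

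This article has three parts. In the first (Sections~\ref{Modeling}--\ref{Qutrits}), we define the connections, derive a localized form of the Born rule, and use it to lower the qutrit bound from $357$ bits to $10$. This is our main result. In the second (Sec.~\ref{Exclusion}), we obtain lower bounds in every dimension, by finding how large a set of states can be if a single position is to serve for all of them. In the third (Sec.~\ref{General}), we classify the vector-states that admit a bounded connection, and determine the leading term of the average cost. Sec.~\ref{Conclusion} collects the results and indicates what remains open.

\section{Modeling a finite connection}
\label{Modeling}

In the extended Bloch representation, the eigenstates of a non-degenerate observable on $\compl^N$ are the vertices ${\bf n}_1,\dots,{\bf n}_N$ of a simplex. The point particle representing the state first moves orthogonally onto the simplex, to a point $\sum_jR_j{\bf n}_j$. A uniform membrane then breaks at random, and draws the particle to ${\bf n}_j$ with probability $R_j$~\cite{AS2014,AS2015}. In the rod model, the measurement on the first sub-entity displaces the particle of the second one before this process begins.

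We keep the membrane, and replace the rod by a switch. Alice, who measures the first sub-entity, sets the switch. Bob's particle then moves to a point of his simplex, not necessarily along an orthogonal path. This point depends only on his measurement, on the switch, and on a shared random variable $\omega$, whose law $\nu$ is independent of the measurements.

We allow all measurements $E=\{E_j\}$ given by finitely many positive operators with sum $\mathbb I$ (POVMs), the simplex having one vertex for each outcome. A \emph{connection} reproduces a bipartite state $D$ if, for all measurements $F$ and $E$,
\begin{equation}
{\rm Tr}\,D\,(F_a\otimes E_j)=\int\sum_{c=1}^{M(\omega)}A(a,c\,|F,\omega)\,R_j(E,c,\omega)\,d\nu(\omega).
\label{bell}
\end{equation}
Here $A$ is a probability distribution over Alice's outcome $a$ and the position $c$ of the switch, $R$ is a probability vector, and $M(\omega)$ is finite. All functions are taken to be jointly measurable. If $M(\omega)=M$ is constant, we call the connection \emph{bounded}, with $M$ positions. Similarly, a connection \emph{transmits} an $N$-level entity if, for all unit vectors $\psi\in\compl^N$ and all $E$,
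\begin{equation}
\langle\psi|E_j|\psi\rangle=\int\sum_{c=1}^{M(\omega)}A(c\,|\psi,\omega)\,R_j(E,c,\omega)\,d\nu(\omega).
\label{transmit}
\end{equation}

It is well known that (\ref{transmit}) yields (\ref{bell}), with the same number of positions, whenever Bob's sub-entity has dimension $N$ (see for instance~\cite{RTQ}). Alice draws $a$ with its quantum probability, draws $\psi$ from a decomposition of Bob's conditional state into vector-states, and transmits $\psi$. It is also enough to treat measurements of the form
\begin{equation}
E_j=w_j|\phi_j\rangle\langle\phi_j|,\qquad w_j>0,\qquad \sum_jw_j=N,
\label{rankone}
\end{equation}
with unit vectors $\phi_j$, since all others are obtained from these by merging outcomes.

We identify unit vectors differing by a phase, and denote by $\mu$ the unitarily invariant probability measure on the vector-states. Under $\mu$, the squared moduli of the components of a vector $\lambda$ are uniformly distributed on the simplex. In particular, the \emph{cap} $\{\lambda:1-|\langle\psi|\lambda\rangle|^2\leq\tau\}$ has measure $\tau^{N-1}$.

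\section{A localized form of the Born rule}
\label{Born}

In this section and the next, $N=3$. We fix two unit vectors $\psi$ and $\phi$, and define the following functions of a third unit vector $\lambda$:
\begin{equation}
s=1-|\langle\psi|\lambda\rangle|^2,\qquad y=|\langle\phi|\lambda\rangle|^2,\qquad u=y-s.
\end{equation}
We want to write $|\langle\phi|\psi\rangle|^2$ as the average of a non-negative function of $s$ and $y$ that vanishes for $s>{1\over6}$. We use the notation $u_+=\max(u,0)$.

\subsection{Averages over all states}

Let $t=|\langle\phi|\psi\rangle|$. The function $u$ is the expectation, in the state $\lambda$, of $|\psi\rangle\langle\psi|+|\phi\rangle\langle\phi|-\mathbb I$, whose eigenvalues are $t$, $-t$ and $-1$. It is thus distributed as an affine function on a triangle, with these values at the vertices. For $0\leq v<t$, the region $u>v$ is a corner of the triangle, of relative area $(t-v)^2/[2t(1+t)]$. Integration over $v$ gives
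\begin{equation}
\int u_+\,d\mu={t^2\over6(1+t)},\qquad \int u_+^2\,d\mu={t^3\over12(1+t)},\qquad \int(6u_++12u_+^2)\,d\mu=t^2,
\label{global}
\end{equation}
and these formulae also hold for $t=0$. The last one is a symmetrized form of the acceptance identity of~\cite{GSV}.

A unitary operator exchanging the states $\psi$ and $\phi$ preserves $u$ and reverses the sign of $1-s-y$. Hence $u_+(1-s-y)$ has zero average. Adding $96$ times this function to the last integrand, we find
\begin{equation}
|\langle\phi|\psi\rangle|^2=\int\one[y>s]\,K_1\,d\mu,\qquad K_1=(y-s)(102-108s-84y).
\label{K1}
\end{equation}

\subsection{Averages over a cap}

To remove the region $s>{1\over6}$, we need further functions of zero average. The Laplacian $\Delta$ on the space of vector-states, suitably normalized, acts on functions of $y$ as $y(1-y)\partial_y^2+(1-3y)\partial_y$, and consequently on functions of $s$ as $s(1-s)\partial_s^2+(2-3s)\partial_s$. Let $\cal L$ be the difference of these two operators:
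\begin{equation}
{\cal L}=s(1-s)\partial_s^2+(2-3s)\partial_s-y(1-y)\partial_y^2-(1-3y)\partial_y.
\end{equation}
Since $\Delta$ is symmetric with respect to $\mu$, we have
\begin{equation}
\int({\cal L}Z)(s,y)\,d\mu=0
\label{null}
\end{equation}
for every monomial $Z=s^ky^l$. By polynomial approximation, the same holds for every smooth $Z$ on the square $[0,1]^2$. It also holds if $Z$ has a Lipschitz gradient near the square, and is smooth away from the lines $s={1\over6}$, $y={1\over6}$ and $y=s$. Indeed, when $Z$ is mollified, its derivatives of order at most two stay bounded and converge away from these lines. Each line corresponds to the zero set of a non-zero Hermitian form in $\lambda$, which has measure zero, so dominated convergence applies.

We now set $\Gamma=2s+4y-6sy-1$, and
\begin{align}
V&={u\over s}+\Gamma\ln{y\over s}-6u(1-s)-21u^2,\\
U&=\Gamma\ln(6y)-\left(s-\tfrac13\right)(6y-1)-21\left(y-\tfrac16\right)^2.
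\end{align}
We take $Z=V$ for ${1\over6}\leq s\leq y$, $Z=U$ for $s\leq{1\over6}\leq y$, and $Z=0$ elsewhere. Each piece is smooth on its closed region, and the pieces match to first order along the three lines:
\begin{itemize}
\item On $y=s$, we have $V=0$ and $\partial_yV=(1+\Gamma)/s-6(1-s)=0$.
\item On $y={1\over6}$, we have $\Gamma=s-{1\over3}$, so that $U=\partial_yU=0$.
\item On $s={1\over6}$, we have $U-V=({1\over6}-1+{5\over6})(6y-1)=0$, and
\[
\partial_s(U-V)=(18y-4)-(6y-1)+36y-5-8(6y-1)=0.
\]
\end{itemize}
Thus (\ref{null}) applies to $Z$. To calculate ${\cal L}Z$, we use
\begin{gather}
{\cal L}s=2-3s,\quad {\cal L}y=3y-1,\quad {\cal L}s^2=6s-8s^2,\quad {\cal L}(sy)=2y-s,\quad {\cal L}y^2=8y^2-4y,\nonumber\\
{\cal L}\Gamma=0,\qquad {\cal L}{y\over s}={4y-1\over s},\qquad {\cal L}(\Gamma\ln y)=-10+16s+16y-24sy,\nonumber\\
{\cal L}(\Gamma\ln s)={4y-1\over s}+8-8s-26y+24sy.
\end{gather}
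These give
\begin{align}
{\cal L}V&=204y-204s+216s^2-48sy-168y^2=2K_1,\\
{\cal L}U&=-17+19s+115y-24sy-168y^2.
\end{align}
By (\ref{K1}) and (\ref{null}), the function $K=\one[y>s]K_1-{1\over2}{\cal L}Z$ has average $|\langle\phi|\psi\rangle|^2$. Up to a set of measure zero, it is given by
\begin{equation}
K=\begin{cases}
K_1,& s<y\leq{1\over6},\\[2pt]
{1\over2}(17+89y-223s-24sy+216s^2),& s\leq{1\over6}<y,\\[2pt]
0,&\text{otherwise.}
\end{cases}
\label{K}
\end{equation}

It remains to separate the dependence on $\psi$ from that on $\phi$. For $s\leq{1\over6}$, we write $K(s,y)=K({1\over6},y)-\int_s^{1/6}\partial_\tau K(\tau,y)\,d\tau$. Accordingly, we define $f(\tau,y)=-\partial_\tau K(\tau,y)$ for $0\leq\tau<{1\over6}$, and $f({1\over6},y)=K({1\over6},y)$:
\begin{equation}
f(\tau,y)=\begin{cases}
0,&y\leq\tau,\\
102-216\tau+24y,&\tau<y\leq{1\over6},\\
{223\over2}-216\tau+12y,&y>{1\over6},
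\end{cases}
\qquad f(\tfrac16,y)=\tfrac{85}2\left(y-\tfrac16\right)_+.
\label{f}
\end{equation}
Note that $f\geq0$. Let $\kappa$ be the Lebesgue measure on $[0,{1\over6})$ plus a unit mass at ${1\over6}$. On the pairs $\eta=(\lambda,\tau)$, we introduce the positive measure
\begin{equation}
d\rho_\psi(\eta)=\one\!\left[1-|\langle\psi|\lambda\rangle|^2\leq\tau\right]d\mu(\lambda)\,d\kappa(\tau).
\end{equation}
We have then obtained, for all $\psi$ and $\phi$, the localized Born rule
\begin{equation}
|\langle\phi|\psi\rangle|^2=\int f\!\left(\tau,|\langle\phi|\lambda\rangle|^2\right)d\rho_\psi(\eta).
\label{local}
\end{equation}

\section{The description of entangled qutrits}
\label{Qutrits}

Two steps lead from (\ref{local}) to a bounded connection. The integrand must be turned into a point of Bob's simplex, and Alice must be able to produce the required distribution by choosing from a finite list.

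\subsection{Points of the measurement simplex}

Consider a measurement (\ref{rankone}). We set $y_j=|\langle\phi_j|\lambda\rangle|^2$, $X_j(\eta)=w_jf(\tau,y_j)$ and $T(\eta)=\sum_jX_j(\eta)$. By (\ref{local}),
\begin{equation}
\int X_j\,d\rho_\psi=\langle\psi|E_j|\psi\rangle,\qquad\int T\,d\rho_\psi=1.
\label{mean}
\end{equation}
The sum $T$ depends on Bob's measurement, which Alice does not know. However, $\sum_jw_j(\alpha+\beta y_j)=3\alpha+\beta$, so that affine bounds on $f$ give bounds on $T$ valid for all measurements.

For $\tau={1\over6}$, the inequalities $y-{1\over6}\leq(y-{1\over6})_+\leq{5\over6}y$ give ${85\over4}\leq T\leq{85\over4}+{85\over6}$. For $\tau<{1\over6}$, we have
\begin{equation}
\left(\tfrac{247}2-216\tau\right){y-\tau\over1-\tau}\leq f(\tau,y)\leq\tfrac{223}2-216\tau+12y.
\end{equation}
The upper bound is immediate from (\ref{f}), and so is the lower bound for $y\leq\tau$. For $\tau<y\leq{1\over6}$, the left-hand side is less than $21$, whereas $f\geq70$. For $y>{1\over6}$, $f$ equals the right-hand side, an affine function which exceeds the left-hand side at $y=\tau$ and meets it at $y=1$. It follows that
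\[
\left(\tfrac{247}2-216\tau\right){1-3\tau\over1-\tau}\leq T\leq\tfrac{693}2-648\tau.
\]
This lower bound exceeds ${225\over2}-360\tau$ by $(1-6\tau)(11-48\tau)/(1-\tau)\geq0$. In all cases, therefore, $0<m\leq T\leq m+W$, with $m$ and $W$ given below. The last two columns are the integrals over the indicated range of $\tau$, calculated from the measure $\tau^2$ of a cap.
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc|cc}
 & m & W & \int m\,d\rho_\psi & \int W\,d\rho_\psi\\ \hline
\tau<{1\over6} & {225\over2}-360\tau & 234-288\tau & {45\over432} & {132\over432}\\
\tau={1\over6} & {85\over4} & {85\over6} & {255\over432} & {170\over432}
\end{array}
\label{masses}
\end{equation}
So $Y(\eta)=X(\eta)/T(\eta)$ is a probability vector, and $\theta(\eta)=(T-m)/W$ lies in $[0,1]$.

We will give Bob instructions of two kinds. A \emph{single} instruction is a value of $\eta$, and a \emph{double} instruction is a value of $\eta$ together with a second unit vector $\lambda'$. They send his particle to the points of barycentric coordinates
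\begin{equation}
R=Y(\eta)\qquad\text{and}\qquad R=\theta(\eta)\,Y(\eta)+[1-\theta(\eta)]\,Y(\lambda',\tfrac16),
\label{response}
\end{equation}
respectively. The use of a second vector to restore the normalization is in the spirit of the qubit model of~\cite{RTQ}, and a default response appears already in Barrett's local model~\cite{Barrett}.

Let $\gamma_\psi$ be the uniform probability measure on the cap $s\leq{1\over6}$, of density $36$ with respect to $\mu$. We define a measure $\Pi_\psi$ on the instructions as follows. On the double instructions, it is $(W\rho_\psi)\otimes\gamma_\psi$. On the single instructions, it is $m\rho_\psi$, except that its part at $\tau={1\over6}$ is lowered from ${255\over432}\gamma_\psi$ to ${85\over432}\gamma_\psi$. Since $132+170+45+85=432$, this is a probability measure, and it does not depend on Bob's measurement.

By (\ref{mean}) and (\ref{masses}), the second vector in (\ref{response}) receives the total weight
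\begin{equation}
\int(1-\theta)W\,d\rho_\psi=\int(m+W-T)\,d\rho_\psi={602\over432}-1={170\over432}.
\end{equation}
This is exactly the weight that we removed from the single instructions. Writing $\overline Y=\int Y(\lambda',{1\over6})\,d\gamma_\psi(\lambda')$, we thus find
\begin{equation}
\int R_j\,d\Pi_\psi=\int(T-m)Y_j\,d\rho_\psi+{170\over432}\overline Y_j+\int mY_j\,d\rho_\psi-{170\over432}\overline Y_j=\langle\psi|E_j|\psi\rangle.
\label{exact}
\end{equation}
To transmit a qutrit, it is therefore sufficient to hand Bob an instruction of law $\Pi_\psi$.

\subsection{A covering by 243 caps}

Alice will search for an instruction in finite random lists, and needs a reserve in case the search fails. Consider the vectors having one component equal to $1$, and the other two in the set $\{0\}\cup\{{3\over5}e^{ik\pi/4}:k=0,\dots,7\}$. After normalization, they define $3\cdot9^2=243$ states. Let us show that every $\psi$ has a transition probability of at least ${5\over6}$ to one of them.

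After a permutation of the components, $\psi$ is proportional to $(1,z_2,z_3)$, with $a=|z_2|$ and $b=|z_3|$ obeying $0\leq b\leq a\leq1$. We compare it with $(1,0,0)$, $(1,c_2,0)$ and $(1,c_2,c_3)$, where $|c_i|={3\over5}$ and the phase of $c_i$ is within ${\pi\over8}$ of that of $z_i$. Since ${3\over5}\cos{\pi\over8}>0.554$, taking the real parts of the scalar products shows that any one of the following conditions is sufficient:
\begin{align}
1&\geq\tfrac56(1+a^2+b^2),\label{c1}\\
(1+0.554\,a)^2&\geq\tfrac{17}{15}(1+a^2+b^2),\label{c2}\\
(1+0.554\,(a+b))^2&\geq\tfrac{43}{30}(1+a^2+b^2).\label{c3}
\end{align}
Taking square roots, we see that each condition defines a convex subset of the quadrant $a,b\geq0$. We divide the triangle $0\leq b\leq a\leq1$ into three polygons, using the points $P=(0.3,0.3)$ and $P'=(1,0.35)$, and check their vertices.

Condition (\ref{c1}) holds at $P$, hence also at $(0,0)$ and $(0.3,0)$. Condition (\ref{c2}) holds at $P$ (as $1.36>1.34$) and at $P'$ (as $2.414>2.406$), hence also at $(0.3,0)$ and $(1,0)$. Condition (\ref{c3}) holds at $P$ (as $1.77>1.70$), at $P'$ (as $3.055>3.043$), and at $(1,1)$ (as $4.44>4.30$). This proves the claim.

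Now let the $243$ states be rotated by a common Haar-random unitary operator, and let Alice choose uniformly among those lying in the cap $s\leq{1\over6}$. Each rotated state has law $\mu$. The chosen state therefore has a law $\sigma_\psi\leq243\,\mu$, supported in the cap, and so
\begin{equation}
0\leq\gamma_\psi-\tfrac4{27}\,\sigma_\psi\leq36\,\mu.
\label{reserve}
\end{equation}
By unitary invariance, the density of $\sigma_\psi$ is a fixed function of $s$.

\subsection{Counting the positions}

We use rejection sampling, as in~\cite{Steiner}, and, as in~\cite{GSV}, we stop it after finitely many trials and turn to an alternative procedure. We split $\Pi_\psi$ into five positive measures $\Pi_1,\dots,\Pi_5$. The first two are its restrictions to the double instructions with $\tau<{1\over6}$ and with $\tau={1\over6}$. The third is its restriction to the single instructions with $\tau<{1\over6}$. The last two, on the single instructions with $\tau={1\over6}$, are
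\begin{equation}
\Pi_4=\tfrac{85}{432}\left(\gamma_\psi-\tfrac4{27}\sigma_\psi\right),\qquad\Pi_5=\tfrac{85}{432}\cdot\tfrac4{27}\,\sigma_\psi.
\end{equation}
The mass $\pi_i$ of $\Pi_i$ does not depend on $\psi$. For $i\leq4$, we look for a probability measure $Q_i$ and a constant $C_i$, both independent of $\psi$, such that $\Pi_i\leq C_i\pi_iQ_i$.

The two vectors of a double instruction are both close to $\psi$. The triangle inequality for the angle $\arccos|\langle\lambda|\lambda'\rangle|$ gives
\begin{equation}
1-|\langle\lambda|\lambda'\rangle|^2\leq\left(\sqrt{5\tau\over6}+\sqrt{1-\tau\over6}\right)^2\leq{1+4\tau\over3}.
\label{close}
\end{equation}
The pairs $(\lambda,\lambda')$ obeying the last bound form a set of measure $(1+4\tau)^2/9$, which does not depend on $\psi$. Hence $\Pi_1$ and $\Pi_2$ are dominated by the measure $36\,W\,d\mu\,d\mu\,d\kappa$ restricted to this set, and to the relevant range of $\tau$. Also, $\Pi_3$ is dominated by $m\,d\mu\,d\tau$, and $\Pi_4$ is controlled by (\ref{reserve}). We take the $Q_i$ to be these dominating measures, normalized, and obtain
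\begin{gather}
C_1={432\over132}\int_0^{1/6}4(234-288\tau)(1+4\tau)^2d\tau={432\over132}\cdot{748\over3}=816,\qquad C_2=36^2\cdot{25\over81}=400,\nonumber\\
C_3={432\over45}\int_0^{1/6}\left(\tfrac{225}2-360\tau\right)d\tau=132,\qquad C_4=36\cdot{27\over23}={972\over23}.
\end{gather}
Let $b_i=\pi_{i+1}+\dots+\pi_5$, so that $b_0=1$. We choose integers $n_i\geq C_i\ln(b_{i-1}/b_i)$:
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
i&C_i&b_{i-1}/b_i&\ln(b_{i-1}/b_i)&n_i\\ \hline
1&816&432/300&<0.365&298\\
2&400&300/130&<0.837&335\\
3&132&130/85&<0.425&57\\
4&972/23&27/4&<1.910&81
\end{array}
\end{equation}
Then $(1-1/C_i)^{n_i}\leq b_i/b_{i-1}$, so there is an $\epsilon_i\in(0,1]$ with $(1-\epsilon_i/C_i)^{n_i}=b_i/b_{i-1}$.

The shared variable $\omega$ consists of five independent lists of instructions. For $i\leq4$, the $i$-th list contains $n_i$ independent samples of $Q_i$. The fifth contains the $243$ rotated states, regarded as single instructions with $\tau={1\over6}$. Alice reads the first four lists in order. She accepts an entry of the $i$-th list with probability
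\[
{\epsilon_i\over C_i\pi_i}\,{d\Pi_i\over dQ_i}\leq1,
\]
and stops at the first acceptance. If she accepts nothing, she chooses from the fifth list as explained above. The switch indicates the chosen entry, and Bob applies (\ref{response}).

Each trial in the $i$-th list succeeds with probability $\epsilon_i/C_i$, and an accepted entry has law $\Pi_i/\pi_i$. By the choice of the $\epsilon_i$, Alice reaches the $i$-th list with probability $b_{i-1}$, and stops there with probability $b_{i-1}-b_i=\pi_i$. She reaches the fifth list with probability $\pi_5$, independently of its content, and her choice then has law $\sigma_\psi$. The chosen instruction thus has exactly the law $\Pi_\psi$. Since $298+335+57+81+243=1014<2^{10}$, (\ref{exact}) and the reduction of Sec.~\ref{Modeling} give:

\result{Theorem 1}{A connection with $1014$ positions transmits a qutrit exactly, for all states and all POVMs. Consequently, ten bits of one-way communication, with shared randomness, reproduce all local POVMs on any bipartite state whose second sub-entity is a qutrit.}

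\section{State exclusion and minimal connections}
\label{Exclusion}

We now turn to lower bounds, for any $N\geq3$. We call a finite set $S$ of vector-states \emph{excludable} if there is a measurement (\ref{rankone}) in which every $\phi_j$ is orthogonal to some member of $S$. The members of such a set cannot all share one position of the switch, since every outcome available to Bob would be forbidden for one of them. This obstruction was used by Havl\'{\i}\v{c}ek and Barrett~\cite{HB}. The idea of bounding the volume of the states sharing a message appears in the work of Montina~\cite{Montina}, and convex duality was applied to state exclusion in~\cite{BJOP}. Our contribution is a volume bound for the sets with no excludable subset.

\subsection{Sets that cannot be excluded}

Let $S$ be finite, non-empty and not excludable. Then $\mathbb I/N$ is outside the convex hull of the compact set of projections $|\phi\rangle\langle\phi|$, with $\phi$ orthogonal to some member of $S$. Separating them by a hyperplane, and subtracting a multiple of $\mathbb I$, we find a traceless Hermitian operator $H$ that is negative definite on $\psi^\perp$, for every $\psi\in S$. So $H$ has $N-1$ negative eigenvalues and a positive one. In a suitable basis, and after rescaling,
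\begin{equation}
H={\rm diag}(1,-h_2,\dots,-h_N),\qquad h_i>0,\qquad\sum_ih_i=1.
\end{equation}
No $\psi\in S$ is orthogonal to the first basis vector, so we can write $\psi\propto(1,z_2,\dots,z_N)$. Let $q=\sum_i|z_i|^2/h_i$. The vector $\phi=(-q,z_2/h_2,\dots,z_N/h_N)$ is orthogonal to $\psi$, and $\langle\phi|H|\phi\rangle=q^2-q$. Hence $q\leq1$, and $S$ is contained in the \emph{ellipsoid}
\begin{equation}
{\cal E}=\Big\{\psi\propto\big(1,\sqrt{h_2}\,\zeta_2,\dots,\sqrt{h_N}\,\zeta_N\big):\ \sum_i|\zeta_i|^2\leq1\Big\}.
\end{equation}

We also allow some of the $h_i$ to vanish. The basis and the $h_i$ then range over a compact set, in which the condition $\psi\in\cal E$ is closed. By the finite intersection property, \emph{any} set of states with no excludable finite subset lies in an ellipsoid.

To calculate $\mu({\cal E})$, we represent $\mu$ by a complex Gaussian vector, whose squared moduli $g_1,\dots,g_N$ are independent exponential variables. We find
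\begin{equation}
\mu({\cal E})={\rm Prob}\Big(g_1\geq\sum_{i\geq2}{g_i\over h_i}\Big)=\prod_{i=2}^N{h_i\over1+h_i}\leq N^{1-N},
\label{volume}
\end{equation}
and $\mu({\cal E})=0$ if some $h_i$ vanishes. The inequality follows from the strict concavity of $\ln{h\over1+h}$. Equality holds only when all the $h_i$ are equal, that is, when $\cal E$ is a cap with $\tau=1/N$.

Suppose that $M$ ellipsoids cover a connected open set $O$, with $\mu(O)>N^{1-N}$. Then
\begin{equation}
M>N^{N-1}\mu(O).
\label{cover}
\end{equation}
Indeed, the weak inequality follows from (\ref{volume}). In case of equality, the ellipsoids would be caps with $\tau=1/N$, with pairwise intersections of measure zero. Their angular radius is less than ${\pi\over4}$, and minimizing geodesics of length less than ${\pi\over2}$ are unique. Two of the caps would thus have at most one common point. With these finitely many points removed, $O$ would remain connected, and would be partitioned into finitely many relatively closed sets. It would therefore lie in one cap, contrary to $\mu(O)>N^{1-N}$.

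\subsection{Transmitted states and maximally entangled states}

Consider a connection obeying (\ref{transmit}). We fix a countable dense set $\cal X$ of vector-states and, for each excludable finite subset of $\cal X$, one excluding measurement. These states and measurements define countably many events of zero quantum probability. For almost every $\omega$, all of them have zero probability conditionally on $\omega$.

Fix such an $\omega$, and let $S_c=\{\psi\in{\cal X}:A(c\,|\psi,\omega)>0\}$. If $S_c$ had an excludable finite subset, with measurement $E$, then any outcome with $R_j(E,c,\omega)>0$ would give positive probability to a forbidden event. So each $S_c$ lies in an ellipsoid. These $M(\omega)$ closed sets cover $\cal X$, hence all states, and (\ref{cover}) gives $M(\omega)>N^{N-1}$.

Consider next a connection obeying (\ref{bell}) for the state $N^{-1/2}\sum_i|i\rangle\otimes|i\rangle$. For each finite set $\{\psi_a\}\subset\cal X$ admitting weights $v_a>0$ with $\sum_av_a|\psi_a\rangle\langle\psi_a|=\mathbb I$, we fix such weights and give Alice the complex conjugate measurement. Her outcome $a$ leaves Bob's sub-entity in the state $\psi_a$. Again, we fix an $\omega$ for which the countably many forbidden events have zero probability. Let $S_c$ be the set of the states $\psi_a$ such that $A(a,c\,|F,\omega)>0$ for one of these measurements $F$. As before, $S_c$ lies in an ellipsoid.

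Since each of Alice's measurements has an outcome, $\mathbb I/N$ is not a convex combination of the projections onto the states in ${\cal X}\setminus\bigcup_cS_c$. There is thus a non-zero traceless Hermitian operator $G$ with $\langle\psi|G|\psi\rangle\leq0$ for all these states. By density, the ellipsoids cover the open set $O=\{\psi:\langle\psi|G|\psi\rangle>0\}$. This set is connected, as it retracts onto the states in the positive spectral subspace of $G$.

In the eigenbasis of $G$, the set $O$ corresponds to the part of the simplex lying on one side of a hyperplane through its center. Gr\"unbaum's inequality~\cite{Grunbaum} states that a hyperplane through the centroid of an $n$-dimensional convex body leaves on each side at least the fraction $({n\over n+1})^n$ of the volume. Hence $\mu(O)\geq({N-1\over N})^{N-1}$, and (\ref{cover}) applies. We have proved:

\result{Theorem 2}{Let $N\geq3$. A connection transmitting an $N$-level entity has $M(\omega)>N^{N-1}$, for almost every $\omega$. A connection reproducing the maximally entangled state of two $N$-level entities has $M(\omega)>(N-1)^{N-1}$, for almost every $\omega$.}

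For $N=3$, at least ten positions are needed for transmission, and at least five for the entangled pair. In particular, two bits of one-way communication cannot reproduce all POVMs on two maximally entangled qutrits. For comparison, V\'ertesi and Bene showed that one bit is insufficient in dimension four, using two-outcome measurements~\cite{VB}.

\section{More general entangled states}
\label{General}

\subsection{Bounded connections}

Consider a vector-state $\Psi=\sum_{i=1}^ra_i|i\rangle\otimes|i\rangle$, with $a_1\geq\dots\geq a_r>0$, in arbitrary finite dimensions. If $r\leq3$, Bob can compress his measurement to the support of his reduced state, and extend it to $\compl^3$ if necessary. Theorem 1 then applies. It also applies to any convex combination of such states, since $\omega$ can select the component.

For $r\geq4$, we use the following fact: if $\beta>0$, there is no finite measure $\nu'$, with jointly measurable functions $0\leq A_\xi,B_\xi\leq1$, such that
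\begin{equation}
\beta\,|\langle\phi|\psi\rangle|^2=\int A_\xi(\psi)B_\xi(\phi)\,d\nu'(\xi)
\label{nogo}
\end{equation}
for all unit vectors $\psi,\phi\in\compl^4$. This is the zero-slope argument of~\cite{GSV} (see also~\cite{CSB}), which we recall in the form needed here.

Let $J_\xi(q)\geq0$ be the invariant average of $A_\xi(\psi)B_\xi(\phi)$ over the pairs with $|\langle\phi|\psi\rangle|^2=q$. If $P_k$ projects onto the eigenspace of $\Delta$ with eigenvalue $-k(k+3)$, then
\begin{equation}
J_\xi(q)=\sum_{k\geq0}p_k(q)\langle A_\xi,P_kB_\xi\rangle,\qquad p_k(q)={2P_k^{(2,0)}(2q-1)\over(k+1)(k+2)},
\end{equation}
where the $P_k^{(\cdot,\cdot)}$ are Jacobi polynomials. Since $P_k^{(3,1)}=O(k)$ on $[-1,0]$~\cite[Theorem 7.32.2]{Szego}, the $p_k'$, and hence the $J'_\xi$, are uniformly bounded on $[0,{1\over2}]$. Also, $p_k(0)=O(k^{-2})$ and $p_k'(0)=-k(k+3)p_k(0)$. The average $\overline B_\xi(\psi)$ of $B_\xi$ over $\psi^\perp$ thus belongs to the Sobolev space $H^2$, and we have $J_\xi(0)=\langle A_\xi,\overline B_\xi\rangle$ and $J_\xi'(0)=\langle A_\xi,\Delta\overline B_\xi\rangle$.

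Now (\ref{nogo}) forces $J_\xi(0)=0$ for almost every $\xi$, so that $\overline B_\xi$ vanishes almost everywhere on $\{A_\xi>0\}$. The first and second derivatives of an $H^2$ function vanish almost everywhere on its zero set (apply~\cite[Lemma 7.7]{GT} twice). Hence $J'_\xi(0)=0$, and dominated convergence gives $\beta=0$, a contradiction.

To apply this to $\Psi$, let $n_\psi^2=\sum_{i\leq4}|\psi_i|^2/a_i^2\leq a_4^{-2}$. Alice tests the projection onto the unit vector $n_\psi^{-1}\sum_{i\leq4}(\psi_i^*/a_i)|i\rangle$, and Bob the projection onto $\phi$. Both tests succeed with probability $|\langle\phi|\psi\rangle|^2/n_\psi^2$. If (\ref{bell}) held with $\int M\,d\nu<\infty$, we could multiply Alice's factor by $a_4^2n_\psi^2\leq1$ and obtain (\ref{nogo}), with $\beta=a_4^2$ and $\xi=(\omega,c)$. Therefore:

\result{Theorem 3}{A bipartite vector-state is reproduced by a bounded connection if and only if its Schmidt rank is at most three. In that case, $1014$ positions suffice.}

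\subsection{The average number of bits}

For $N\geq4$, a natural cost is the average number of bits, $\int\log_2M(\omega)\,d\nu$, used in~\cite{CSB}. Theorem 2 bounds it from below. We match the leading term by applying the multiscale construction of~\cite{CSB} to cells of radius of order $N^{-1/2}$.

We use the metric $d(\psi,\lambda)=(1-|\langle\psi|\lambda\rangle|^2)^{1/2}$, whose balls of radius $r\leq1$ have measure $r^{2N-2}$. If $d(\psi,\lambda)\leq r$ and $y=|\langle\phi|\lambda\rangle|^2$, then
\begin{equation}
|\langle\phi|\psi\rangle|^2\geq y-2r\sqrt y.
\label{stability}
\end{equation}
Indeed, let $\alpha$ and $\alpha'$ be the angles from $\phi$ to $\lambda$ and to $\psi$. If $\alpha'\leq\alpha$, there is nothing to prove. Otherwise, $\cos^2\alpha-\cos^2\alpha'=\sin(\alpha'-\alpha)\sin(\alpha'+\alpha)\leq2r\cos\alpha$.

For each $k\geq1$, we fix a maximal set of states with mutual distances greater than $r_k=2^{-k-1}/\sqrt N$, and let $\lambda_k$ be its first member within distance $r_k$ of $\psi$. The balls of radius $r_k/2$ around the members are disjoint. So $\lambda_1$ takes at most $(8\sqrt N)^{2N-2}$ values. Since $d(\lambda_k,\lambda_{k-1})\leq3r_k$, the same comparison of volumes leaves at most $7^{2N-2}$ values for $\lambda_k$, once $\lambda_{k-1}$ is given.

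The shared variable is an integer $k$, drawn with probability $2^{-k}$, and the switch indicates $(\lambda_1,\dots,\lambda_k)$. As the mean of $k-1$ is $1$, the average number of bits is at most
\begin{equation}
(2N-2)\log_2(56\sqrt N)<(N-1)(\log_2N+12).
\end{equation}

Let $\ell^k_j$ be the infimum of $\langle\psi'|E_j|\psi'\rangle$ over the states $\psi'$ having the same $(\lambda_1,\dots,\lambda_k)$ as $\psi$. These numbers are known to Bob, and are non-decreasing in $k$. By the Cauchy--Schwarz inequality, $\sum_jw_j|\langle\phi_j|\lambda_k\rangle|\leq\sqrt N$, so (\ref{stability}) gives $\sum_j\ell_j^k\geq1-2^{-k}$.

Following~\cite{CSB}, Bob uses the probability vector $R^k$ proportional to $\ell^k-\sum_{i<k}2^{-i}R^i$. By induction, this difference is non-negative, with total mass at least $2^{-k}$, and hence $\sum_{i\leq k}2^{-i}R^i_j\leq\ell^k_j$. It follows that $\sum_k2^{-k}R_j^k\leq\langle\psi|E_j|\psi\rangle$. Both sides sum to one over $j$, so they are equal. Together with Theorem 2, this gives:

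\result{Theorem 4}{For $N\geq3$, the infimum of the average number of bits needed to transmit an $N$-level entity lies between $(N-1)\log_2N$ and $(N-1)(\log_2N+12)$. For the maximally entangled state of two $N$-level entities, it lies between $(N-1)\log_2(N-1)$ and the same upper bound. Both quantities are $N\log_2N+O(N)$.}

\section{Conclusion}
\label{Conclusion}

We have asked how far the rod mechanism of~\cite{AS2015} can be extended, if the rod is replaced by a switch with finitely many positions. For vector-states, the answer is that it extends exactly to those of Schmidt rank at most three, and for these it covers all local measurements.

The switch can be small. By localizing the Born rule to a cap, we obtained responses whose normalization can be repaired with one additional vector. The least number of messages needed to transmit a qutrit, previously known to lie between $5$ and $2^{357}$, now lies between $10$ and $1014$. In whole bits, it lies between four and ten. For a pair of maximally entangled qutrits, between three and ten bits are needed. In higher dimensions, where the switch cannot be bounded, we have found the leading term of the average number of bits, including its constant.

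We have not determined the exact number of positions for the qutrit, and we do not expect $1014$ to be optimal. Also, the lower bounds of Theorem 2 use general POVMs, and we do not know whether they remain true for projective measurements alone.

\end{document}
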